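\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\sc Nonexistence results for the scalar field equation in unbounded domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract:}
We show that a hole need not produce a positive solution of the subcritical Dirichlet problem for $-\Delta u+u=u^p$. Every Esteban--Lions domain still has no positive solution after small round holes are cut in it, so Berestycki's conjecture does not hold for arbitrary holes. In the half-space we find the asymptotically sharp relation between the capacity and the height of a small hole at which solutions appear. For $p<\frac{N+1}{N-1}$ we also construct, in any straight cylinder, a hole for which there is no positive solution. No a priori bound on the energy is assumed.

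\section{Introduction and Main Results}

A basic question about elliptic equations in unbounded domains is whether the topology of the domain can make up for the loss of compactness. The model case is
\begin{equation}\label{eq:main}
-\Delta u+u=u^p,\quad u>0\quad\hbox{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega\subset\R^N$ and, in the whole paper, $N\ge2$, $p>1$ and $(N-2)p<N+2$. In the complement of a small compact set a solution was found by Benci and Cerami \cite{BC}. Bahri and Lions \cite{BL} then showed that every exterior domain carries a solution, whatever the size of the hole. On the other hand, Esteban and Lions \cite{EL} proved that there is no solution in a smooth domain $\Omega_0$, with outer normal $\nu$, which has the following property.

\begin{description}
\item[${\bf (EL)}$] There is a unit vector $e$ such that $\nu\cdot e\le0$ and $\nu\cdot e\not\equiv0$ on $\partial\Omega_0$.
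\end{description}

\noindent Half-spaces, smoothed half-cylinders and epigraphs are examples.

According to a conjecture of Berestycki, reported in \cite{W2}, problem (\ref{eq:main}) becomes solvable when a hole is made in such a domain. Wang \cite{W1}, \cite{W2} confirmed this for the half-space and the half-cylinder, for suitable holes placed far from the bottom. See also \cite{CMP} for other existence results in domains with unbounded boundary. For a straight cylinder with a hole, Hsu and Wang \cite{HW} obtained a solution when the hole is small. These results leave open whether, as in the theorem of Bahri and Lions, the restrictions on the hole can be dropped. We prove that in both problems they cannot.

Our small holes are dilations $\e K$ of a set $K$ satisfying two hypotheses.

\begin{description}
\item[${\bf (K_1)}$] $K$ is the closure of a nonempty bounded smooth open set, and $\R^N\setminus K$ is connected.
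\item[${\bf (K_2)}$] Either $K$ is star-shaped with respect to the origin, or $(N-2)p<N$.
\end{description}

\noindent Thus balls are always allowed, and ${\bf (K_2)}$ is no restriction if $N=2$.

\begin{Theorem}\label{th:1}
Let $\Omega_0$ satisfy ${\bf (EL)}$, let $x_1,\dots,x_k\in\Omega_0$ be distinct, and let $K_1,\dots,K_k$ satisfy ${\bf (K_1)}$, ${\bf (K_2)}$. Then for all small $\e>0$ problem (\ref{eq:main}) has no solution in $\Omega_0\setminus\bigcup_j(x_j+\e K_j)$.
\end{Theorem}

In the half-space $\R^N_+=\{x_N>0\}$ we can locate the transition between this theorem and the known existence results. Let $\Phi$ be the fundamental solution of $-\Delta$, with $\Phi=-\frac1{2\pi}\log|x|$ if $N=2$. The equilibrium probability measure $\sigma_\e$ of $\e K$ has a potential $\Phi*\sigma_\e$ which is constant on $\e K$. We call this constant $1/\kappa_\e$. The capacity $\kappa_\e$ is positive for small $\e$ and tends to $0$ with $\e$. For the unit ball, $\kappa_\e=(N-2)|S^{N-1}|\e^{N-2}$ if $N\ge3$, and $\kappa_\e=2\pi/|\log\e|$ if $N=2$. Let $z=z(|x|)$ be the radial solution of (\ref{eq:main}) in $\R^N$, and put
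$$
A=\int_{\R^N}z^pe^{-x_N}dx,\qquad M=\max_{s>0}\,z(s)|z'(s)|e^{-2s},\qquad
\Lambda_*=\frac{A^2}{2(4\pi)^{\frac{N-1}2}M}.
$$

\begin{Theorem}\label{th:2}
Let $K$ satisfy ${\bf (K_1)}$, ${\bf (K_2)}$. For $h\ge1$ set
$$
\Omega_{\e,h}=\R^N_+\setminus(he_N+\e K),\qquad \Lambda(\e,h)=\kappa_\e\,h^{\frac{N-1}2}e^{2h}.
$$
For each $\delta>0$ there is $\e_0>0$ such that the following holds for all $\e<\e_0$ and $h\ge1$.
\begin{description}
\item[1.] If $\Lambda(\e,h)\le\Lambda_*-\delta$, then (\ref{eq:main}) has no solution in $\Omega_{\e,h}$.
\item[2.] If $\Lambda(\e,h)\ge\Lambda_*+\delta$ and $K$ is invariant under the orthogonal maps fixing $e_N$, then (\ref{eq:main}) has at least two solutions in $\Omega_{\e,h}$.
\end{description}
\end{Theorem}

The last result shows that the Bahri--Lions theorem does not extend to cylinders.

\begin{Theorem}\label{th:3}
Let $1<p<\frac{N+1}{N-1}$, let $\omega\subset\R^{N-1}$ be a bounded smooth domain, and let $T=\omega\times\R$. There is a compact set $D\subset T$ with $C^{1,1}$ boundary, homeomorphic to $\overline\omega\times[0,1]$, such that $T\setminus D$ is connected and (\ref{eq:main}) has no solution in $T\setminus D$.
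\end{Theorem}

\begin{Remark}
For a small round hole, Theorem \ref{th:2} says that solutions appear at the height
$$
h=\frac12\log\frac{\Lambda_*}{\kappa_\e}-\frac{N-1}4\log\Big(\frac12\log\frac1{\kappa_\e}\Big)+o(1).
$$
\end{Remark}

\begin{Remark}
We do not know whether Theorem \ref{th:3} holds for $p\ge\frac{N+1}{N-1}$. We make no claim about sign-changing solutions.
\end{Remark}

The proofs treat a small hole as a perturbation concentrated at one point. In the perturbation method of \cite{AB}, \cite{BP}, such a term enters the reduced functional through the value of a power of $z$ at that point. Here, for the translate of $z$ centred at $he_N+\theta$, the reduced functional is formally a multiple of
$$
\Gamma(\theta)=A^2e^{-2\theta_N}+2(4\pi)^{\frac{N-1}2}\Lambda\,z^2(|\theta|),
$$
which has a critical point exactly when $\Lambda\ge\Lambda_*$. A reduction only detects solutions close to a translate of $z$. To exclude all solutions we work instead with the identity of \cite{EL}. It says that the forces exerted by the boundary and by the hole cancel, and it is an exact form of $\nabla\Gamma=0$. We estimate these forces without any information on the energy.

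Section 2 contains the local estimates and the computation of the force due to a small hole. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections 3, 4 and 5.

\bigskip
\noindent{\bf Notation}
\begin{itemize}
\item $x=(x',x_N)$, $B_r(x)$ is the open ball, and $B_r=B_r(0)$.
\item Functions are extended by zero across the part of the boundary where they vanish. The extension of a nonnegative subsolution is again a subsolution.
\item $\|\cdot\|$ is the norm of $H^1(\R^N)$. The letters $c,C$ stand for positive constants, not always the same.
\item A wedge of opening $\beta$ is a set congruent to the product of $\R^{N-2}$ and a plane sector of angle $\beta$.
\item We use two known facts on $z$. Every positive solution in $\R^N$ tending to $0$ at infinity is a translate of $z$, and $z'<0$ on $(0,\infty)$ (\cite{GNN}, \cite{K}). The kernel of $-\Delta+1-pz^{p-1}$ in $H^1(\R^N)$ is spanned by the $\partial_iz$ (\cite{K}, \cite{Oh}).
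\end{itemize}

\section{Local estimates and the balance of forces}

We begin with the Liouville theorems needed for a priori bounds. Case (i) below is the theorem of Gidas and Spruck \cite{GS1}. The other cases follow from known arguments, which we include. See \cite{RZ}, \cite{DQ} for (ii) and \cite{BaL} for (iv).

\begin{Lemma}\label{le:liou}
The equation $-\Delta v=v^p$ has no bounded positive solution in a domain $O$, vanishing continuously on $\partial O$, in each of these cases:
\begin{description}
\item[(i)] $O=\R^N$;
\item[(ii)] $0\notin O$ and $RO\subset O$ for all $R\ge1$;
\item[(iii)] $O$ contains the complement of a ball, and $(N-2)p<N$;
\item[(iv)] $O$ contains a closed wedge of opening $\beta<\pi$, and $(p-1)(N-2+\pi/\beta)<2$.
\end{description}
\end{Lemma}

\begin{proof}
In cases (ii)--(iv) we find a ball $B$ and a number $a<2/(p-1)$ such that
\begin{equation}\label{eq:low}
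v\ge cR^{-a}\quad\hbox{in }RB,\quad\hbox{for all large }R.
\end{equation}
Then $-\Delta v\ge cR^{-a(p-1)}v$ in $RB$. This is impossible for large $R$, because the first Dirichlet eigenvalue of $RB$ is $CR^{-2}$.

In case (iii) we compare $v$ outside a ball with a multiple of $|x|^{2-N}$ if $N\ge3$. If $N=2$ we use a multiple of $1-\eta\log|x|$ and let $\eta\downarrow0$. This gives (\ref{eq:low}) with $a=N-2$.

In case (iv) we write the wedge as $\{0\le\arg\zeta\le\beta\}$, with $\zeta=x_1+ix_2$. In the part where $|x|\ge1$ we compare $v$ with a multiple of the harmonic function $|x|^{2-N-2\pi/\beta}\,{\rm Im}\,\zeta^{\pi/\beta}$. This gives $a=N-2+\pi/\beta$.

In case (ii), for $\lambda>0$ and $x\in O\cap B_\lambda$ let
$$v_\lambda(x)=(\lambda/|x|)^{N-2}v(\lambda^2x/|x|^2).$$
We have
$$
-\Delta v_\lambda=(\lambda/|x|)^{N+2-(N-2)p}\,v_\lambda^p>v_\lambda^p .
$$
Let $E_\lambda=\{x\in O\cap B_\lambda: v>v_\lambda\}$. The function $v-v_\lambda$ tends to $0$ at $\partial E_\lambda$, and
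$$-\Delta(v-v_\lambda)\le p\|v\|_\infty^{p-1}(v-v_\lambda)\quad\hbox{in }E_\lambda.$$
By the Faber--Krahn inequality, either $E_\lambda=\emptyset$ or $|E_\lambda|\ge c$, with $c$ independent of $\lambda$. So the set $I=\{\lambda:E_\lambda=\emptyset\}$ contains all small $\lambda$, and it is closed in $(0,\infty)$. If $\lambda\in I$, then $v_\lambda-v$ is nonnegative and strictly superharmonic in $O\cap B_\lambda$, hence positive. Therefore $|E_{\lambda'}|\to0$ as $\lambda'\to\lambda$, and $I$ is open. Thus $I=(0,\infty)$. The choice $\lambda=\sqrt R\,|x|$ gives $v(Rx)\ge R^{-(N-2)/2}v(x)$, which is (\ref{eq:low}) with $a=(N-2)/2$.
\end{proof}

Up to translations, case (ii) covers half-spaces, wedges and complements of star-shaped sets. The blow-up method of \cite{GS2} now gives bounds near a small hole.

\begin{Lemma}\label{le:bound}
Assume ${\bf (K_1)}$, ${\bf (K_2)}$ and fix $r>0$. There is $C$ such that, for small $\e$, every positive solution of $-\Delta u+u=u^p$ in $B_{4r}\setminus\e K$ which vanishes on $\partial(\e K)$ satisfies
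$$
\sup_{B_{2r}}u\le C,\qquad \sup_{B_r}u\le C\min_{\partial B_r}u .
$$
The same holds for positive solutions in $B_{4r}$.
\end{Lemma}

\begin{proof}
Suppose that $\e_n\to0$ and $\sup_{B_{2r}}u_n\to\infty$. Let $x_n$ maximize $(3r-|x|)u_n(x)^{(p-1)/2}$ in $B_{3r}$, and set
$$
\ell_n=u_n(x_n)^{(1-p)/2},\qquad w_n(y)=u_n(x_n+\ell_ny)/u_n(x_n).
$$
Then $\ell_n\to0$, and $w_n\le2^{2/(p-1)}$ for $|y|\le(3r-|x_n|)/(2\ell_n)$, a radius which tends to infinity. Outside the rescaled hole we have $-\Delta w_n+\ell_n^2w_n=w_n^p$. The extension by zero satisfies $-\Delta w_n\le Cw_n$, so
\begin{equation}\label{eq:mean}
1=w_n(0)\le C\int_{B_1}w_n .
\end{equation}
Along a subsequence the rescaled holes leave every compact set, or shrink to a point, or converge to a dilated translate of $K$, or converge to a half-space. By elliptic estimates $w_n$ converges to a bounded solution $v\ge0$ of $-\Delta v=v^p$ outside the limit set, and $v\not\equiv0$ by (\ref{eq:mean}). In the second case the singularity is removable. In the last two cases $v$ vanishes on the boundary. Each case contradicts Lemma \ref{le:liou}.

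The first bound gives $|\Delta u|\le Cu$ in $B_{2r}\setminus\e K$. For a small fixed $r_0$, the maximum principle yields $\sup_{B_{r_0}}u\le2\sup_{\partial B_{r_0}}u$. Harnack's inequality on $\{r_0\le|x|\le r\}$ then gives the second bound. The proof without the hole is the same.
\end{proof}

Let $\mathbf n$ be the unit normal pointing out of the hole. To a function $v\ge0$ vanishing on the hole we associate a measure and a vector,
$$
\mu_v=|\nabla v|\,dS\quad\hbox{on }\partial(\e K),\qquad
\cH(v)=\frac12\int_{\partial(\e K)}|\nabla v|^2\,\mathbf n\,dS .
$$
We write $|\mu_v|$ for the total mass of $\mu_v$.

\begin{Lemma}\label{le:hole}
Assume ${\bf (K_1)}$, let $\e_n\to0$ and put $\kappa_n=\kappa_{\e_n}$. Let $v_n\ge0$ be of class $C^2$ in the closure of $B_r\setminus\e_nK$, vanish on $\partial(\e_nK)$, and satisfy $v_n+|\Delta v_n|\le C$. Then
$$|\mu_{v_n}|+|\cH(v_n)|\le C\kappa_n.$$
Moreover, along a subsequence, $v_n\to U$ in $C^1_{loc}(B_r\setminus\{0\})$ for some $U\in C^1(B_r)$, and
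$$
\cH(v_n)/\kappa_n\to U(0)\nabla U(0).
$$
\end{Lemma}

\begin{proof}
Write $\mu_n=\mu_{v_n}$. The extension by zero satisfies $\Delta v_n=g_n+\mu_n$ with $|g_n|\le C$. Testing with a fixed cut-off function we get $|\mu_n|\le C$. Put
$$w_n=\Phi*\mu_n,\qquad H_n=v_n+w_n.$$
Then $\Delta H_n=g_n$ in $B_r$ and $|H_n|\le C$ on $\partial B_r$. So $H_n$ is bounded in $C^{1,\alpha}_{loc}(B_r)$, and a subsequence converges in $C^1_{loc}(B_r)$ to some $U$. On $\e_nK$ we have $H_n=w_n$. Integrating against the equilibrium measure,
\begin{equation}\label{eq:mass}
\frac{|\mu_n|}{\kappa_n}=\int H_n\,d\sigma_{\e_n}=H_n(0)+o(1).
\end{equation}
In particular $|\mu_n|\le C\kappa_n$. Hence $w_n\to0$ and $v_n\to U$ in $C^1$ away from the origin.

The function $w_n$ is harmonic off $\partial(\e_nK)$, and there the tensor
$$\nabla w_n\otimes\nabla w_n-\tfrac12|\nabla w_n|^2I$$
is divergence free. It is $O(|x|^{2-2N})$ at infinity. So its flux through $\partial(\e_nK)$ is zero, both from the inside ($-$) and from the outside ($+$). The tangential derivatives of $w_n$ do not jump, and the difference of the two fluxes is therefore
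$$
\int_{\partial(\e_nK)}(\partial_{\mathbf n}w_n^+-\partial_{\mathbf n}w_n^-)\,\frac{\nabla w_n^++\nabla w_n^-}2\,dS=0 .
$$
Since $\nabla w_n^-=\nabla H_n$ and $\nabla w_n^+=\nabla H_n-|\nabla v_n|\mathbf n$, this reads
$$
\cH(v_n)=\int\nabla H_n\,d\mu_n .
$$
The remaining assertions follow from (\ref{eq:mass}).
\end{proof}

We end this section with the identity of \cite{EL}, in the form we need. Let
$$
S[u]=\nabla u\otimes\nabla u-\Big(\frac{|\nabla u|^2+u^2}2-\frac{u^{p+1}}{p+1}\Big)I .
$$
Then ${\rm div}\,S[u]=(\Delta u-u+u^p)\nabla u$. On a boundary where $u=0$ we have $S[u]\nu=\frac12|\nabla u|^2\nu$.

\begin{Lemma}\label{le:force}
Let $\Omega$ be a smooth domain $\Omega_0$ from which finitely many disjoint smooth compact holes have been removed, and suppose that $\nu\cdot e\le0$ on $\partial\Omega_0$. Let $\psi\in C_c^\infty(\R^N)$, and let $u\in H^1_0(\Omega)$ be a positive solution of $-\Delta u+u=u^p+\psi u$. Then
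$$
\frac12\int_{\partial\Omega_0}|\nabla u|^2|\nu\cdot e|\,dS+\sum_je\cdot\cH_j(u)=\int_\Omega\psi\,u\,\partial_eu ,
$$
where $\cH_j(u)$ is the vector associated with the $j$-th hole.
\end{Lemma}

\begin{proof}
As $p$ is subcritical, $u$ is $C^2$ up to the boundary and $S[u]\in L^1(\Omega)$. Let $\chi$ be a radially nonincreasing cut-off function equal to $1$ near $0$. Apply the divergence theorem to $\chi(x/R)S[u]e$ and let $R\to\infty$. The term containing $\nabla\chi$ is $O(1/R)$, and the integral on $\partial\Omega_0$ converges monotonically.
\end{proof}

\section{First nonexistence result}

Here we prove Theorem \ref{th:1}. Fix $r$ so that the balls $B_{4r}(x_j)$ are disjoint and contained in $\Omega_0$. The set $\Omega'=\Omega_0\setminus\bigcup_i\overline{B_r(x_i)}$ is connected. Let $\phi_j\in H^1(\Omega')$ solve $-\Delta\phi_j+\phi_j=0$, with $\phi_j=1$ on $\partial B_r(x_j)$ and zero Dirichlet data on the rest of $\partial\Omega'$. By Hopf's lemma $\nabla\phi_j\ne0$ on $\partial\Omega_0$. These functions do not depend on $\e$.

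Suppose that there are solutions $u_n$ for a sequence $\e_n\to0$, and put
$$
m_{n,j}=\min_{\partial B_r(x_j)}u_n,\qquad m_n=\max_jm_{n,j}>0 .
$$
Since $-\Delta u_n+u_n\ge0$, the weak maximum principle gives $u_n\ge m_{n,j}\phi_j$ in $\Omega'$. Hence $|\nabla u_n|\ge m_{n,j}|\nabla\phi_j|$ on $\partial\Omega_0$, and by ${\bf (EL)}$
$$
\int_{\partial\Omega_0}|\nabla u_n|^2|\nu\cdot e|\,dS\ge c\,m_n^2 .
$$
By Lemma \ref{le:bound}, the functions $u_n(\cdot+x_j)/m_{n,j}$ satisfy the hypotheses of Lemma \ref{le:hole}. So $\cH_j(u_n)=o(m_n^2)$ for each $j$. This contradicts Lemma \ref{le:force} with $\psi=0$, and Theorem \ref{th:1} is proved.

\section{The threshold in the half-space}

This section contains the proof of Theorem \ref{th:2}. The new ingredient is a precise estimate of the force due to the wall,
$$
\cW(u)=|\partial_Nu(\cdot,0)|_*^2,\qquad\hbox{where}\quad|f|_*^2=\frac12\int_{\R^{N-1}}f^2dx' .
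$$

Let $G=G(|x|)$ be the decaying fundamental solution of $-\Delta+1$. The Poisson kernel of this operator in $\R^N_+$ is $P(x',t)=-2\partial_tG(x',t)$. It is positive, and its Fourier transform in $x'$ is $e^{-t\sqrt{1+|\xi|^2}}$. So the functions $P(\cdot,t)$ form a convolution semigroup and have integral less than $1$. Put $\gamma(t)=\frac12P(0,2t)$, a decreasing function of $t>0$. The asymptotic formula
$$-G'(r)\sim\tfrac12(2\pi r)^{-(N-1)/2}e^{-r}$$
gives, as $t\to\infty$ with $x'$ and $a$ fixed,
\begin{equation}\label{eq:gamma}
\gamma(t)\sim\tfrac12(4\pi t)^{-\frac{N-1}2}e^{-2t},\qquad \frac{P(x',2t+a)}{P(0,2t)}\to e^{-a}.
\end{equation}

For a bounded function or a compactly supported measure $\rho$ on $\R^N_+$, let $\cG\rho$ be its Green potential for $-\Delta+1$ in $\R^N_+$. Set
$$
\cP\rho(x')=\partial_N\cG\rho(x',0)=\int P(x'-y',y_N)\,d\rho(y).
$$
For $\rho\ge0$ the semigroup property gives
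\begin{equation}\label{eq:double}
|\cP\rho|_*^2=\frac12\iint P(y'-\tilde y',y_N+\tilde y_N)\,d\rho(y)\,d\rho(\tilde y).
\end{equation}
In particular $|\cP\delta_y|_*^2=\gamma(y_N)$ for a Dirac mass. By Minkowski's inequality, for any $\rho$,
\begin{equation}\label{eq:mink}
|\cP\rho|_*\le\int\sqrt{\gamma(y_N)}\,d|\rho|(y).
\end{equation}

\begin{Lemma}\label{le:wall}
Let $\rho,\rho_n\ge0$ be bounded functions on $\R^N_+$.
\begin{description}
\item[(a)] If $y_N\ge1$, then $|\cP\rho|_*\ge c\sqrt{\gamma(y_N)}\,\min_{\partial B_{1/4}(y)}\cG\rho$, with $c=c(N)$.
\item[(b)] If $t_n\to\infty$ and $\rho_n(\cdot+t_ne_N)\to\rho_\infty$ a.e., then
$$\liminf_{n\to\infty}\frac{|\cP\rho_n|_*}{\sqrt{\gamma(t_n)}}\ge\int_{\R^N}\rho_\infty e^{-y_N}dy .$$
\item[(c)] If in addition $\rho_n(y+t_ne_N)\le Ce^{-\sigma|y|}$ with $\sigma>1$, then the quotient in {\rm (b)} converges to the integral.
\end{description}
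\end{Lemma}

\begin{proof}
Let $m$ be the minimum in (a). The maximum principle gives $\cG\rho\ge m\,\cG\delta_y/G(1/4)$ outside $B_{1/4}(y)$. Taking normal derivatives on the wall we get (a). Part (b) follows from (\ref{eq:gamma}), (\ref{eq:double}) and Fatou's lemma.

For (c) only the upper bound is needed. If $t_n+y_N\ge1$, then
$$
\sqrt{\gamma(t_n+y_N)/\gamma(t_n)}\le C(1+|y_N|)^{\frac{N-1}4}e^{-y_N}.
$$
By (\ref{eq:mink}) and dominated convergence, the part of $\rho_n$ in $\{x_N\ge1\}$ contributes at most $\int\rho_\infty e^{-y_N}+o(1)$ to the quotient. Let $1<\sigma'<\sigma$. By Young's inequality, the other part contributes to $|\cP\rho_n|_*$ at most
$$
\sup_{0<s<1}\|\rho_n(\cdot,s)\|_{L^2}\le Ce^{-\sigma't_n}=o\big(\sqrt{\gamma(t_n)}\big).\qedhere
$$
\end{proof}

The next lemma identifies the limit of the solutions near the hole. It uses moving planes as in \cite{GNN}, \cite{LN}, but needs decay on one side only.

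\begin{Lemma}\label{le:limit}
Let $V>0$ solve $-\Delta V+V=V^p$ in $\R^N$. If $\int V^pe^{-y_N}dy<\infty$ and $\partial_NV(0)<0$, then $V$ is a translate of $z$.
\end{Lemma}

\begin{proof}
By Lemma \ref{le:bound}, $V$ is bounded, and hence so is $\nabla V$. The integral condition then shows that $V$ tends to $0$ at infinity in each half-space $\{y_N\le\tau\}$. In this half-space consider
$$w_\tau(y)=V(y',2\tau-y_N)-V(y).$$
Fix $\eta>0$ with $p\eta^{p-1}<1$. If $w_\tau$ is negative somewhere, it attains a negative minimum. At the minimum point $V\ge\eta$, for otherwise the equation would give $\Delta w_\tau<0$ there. Hence $w_\tau\ge0$ for $\tau$ very negative.

Let $\tau_*$ be the supremum of the $\tau$ such that $w_{\tau'}\ge0$ for all $\tau'\le\tau$. Since $\partial_NV(0)<0$, we have $\tau_*\le0$. There are $\tau_j\downarrow\tau_*$ for which $w_{\tau_j}$ has a negative minimum, and the minimum points lie in the compact set $\{V\ge\eta,\ y_N\le1\}$. At a limit point, the nonnegative function $w_{\tau_*}$ vanishes together with its gradient. The strong maximum principle and Hopf's lemma give $w_{\tau_*}\equiv0$. So $V$ tends to $0$ at infinity in all of $\R^N$, and it is a translate of $z$.
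\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{th:2}]
Suppose that $u_n$ solves (\ref{eq:main}) in $\Omega_{\e_n,h_n}$, where $\e_n\to0$ and $\Lambda(\e_n,h_n)\le\Lambda_*-\delta$. Put
$$
\kappa_n=\kappa_{\e_n},\qquad\lambda_n=\frac{\kappa_n}{\gamma(h_n)},\qquad
m_n=\min_{\partial B_{1/4}(h_ne_N)}u_n,\qquad v_n=\frac{u_n(\cdot+h_ne_N)}{m_n}.
$$
By (\ref{eq:gamma}) and Lemma \ref{le:bound} we may assume that $\lambda_n\to\lambda$ and $m_n\to m$, with finite limits.

\medskip
{\bf Step 1.} By Lemma \ref{le:bound} we can apply Lemma \ref{le:hole} to $v_n$. Let $U\ge0$ be the limit. Lemma \ref{le:force}, used with $e=e_1,\dots,e_N$, gives
\begin{equation}\label{eq:bal}
U(0)\partial_iU(0)=0\quad(i<N),\qquad
\frac{\cW(u_n)}{m_n^2\gamma(h_n)}\to L:=-\lambda U(0)\partial_NU(0).
\end{equation}
In $\R^N_+$ we have $-\Delta u_n+u_n=u_n^p-\mu_{u_n}$, so $u_n=\cG u_n^p-\cG\mu_{u_n}$. In particular $\cG u_n^p\ge u_n$. By (\ref{eq:mink}) and Lemma \ref{le:hole},
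$$|\cP\mu_{u_n}|_*\le C\kappa_nm_n\sqrt{\gamma(h_n)}.$$
Therefore
\begin{equation}\label{eq:L}
\frac{|\cP u_n^p|_*^2}{m_n^2\gamma(h_n)}\to L .
\end{equation}
Lemma \ref{le:wall}(a) with $y=h_ne_N$ shows that $L>0$. Hence $\lambda>0$, which forces $h_n\to\infty$, and also $U(0)>0$ and $\partial_NU(0)<0$.

By the interior bound of Lemma \ref{le:bound} and Harnack's inequality, a subsequence of $v_n$ converges locally in all of $\R^N\setminus\{0\}$. We still call the limit $U$. It is $C^1$ at the origin, so it is a positive solution of
$$-\Delta U+U=m^{p-1}U^p\quad\hbox{in }\R^N.$$

\medskip
{\bf Step 2.} We claim that $m>0$. Suppose that $m=0$. For $|y|>1$, apply Lemma \ref{le:wall}(a) at the point $y+h_ne_N$. By (\ref{eq:gamma}) and (\ref{eq:L}),
$$\min_{\partial B_{1/4}(y)}U\le Ce^{y_N}.$$
Harnack's inequality then gives $U\le Ce^{y_N}$ in $\R^N$. So $w(y)=U(y)-U(y',-y_N)$ is bounded above in $\{y_N<0\}$. It solves $\Delta w=w$ and vanishes for $y_N=0$. By the maximum principle $w\le0$, so $\partial_NU(0)\ge0$. This contradicts Step 1.

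\medskip
{\bf Step 3.} Let $V=mU$. By Lemma \ref{le:wall}(b) and (\ref{eq:L}),
\begin{equation}\label{eq:fin}
\Big(\int_{\R^N}V^pe^{-y_N}dy\Big)^2\le m^2L=-\lambda V(0)\partial_NV(0).
\end{equation}
By Lemma \ref{le:limit}, $V$ is a translate of $z$. By (\ref{eq:bal}), $\nabla V(0)$ is a negative multiple of $e_N$, so $V=z(\cdot+se_N)$ with $s>0$. Now (\ref{eq:fin}) becomes $A^2e^{2s}\le\lambda z(s)|z'(s)|$, whence $\lambda\ge A^2/M$. But (\ref{eq:gamma}) gives
$$
\lambda=2(4\pi)^{\frac{N-1}2}\lim\Lambda(\e_n,h_n)<A^2/M,
$$
a contradiction.
\end{proof}

We turn to part 2. It is enough to take sequences $\e_n\to0$ and $h_n\ge1$ with $\Lambda(\e_n,h_n)\ge\Lambda_*+\delta$, and to find two solutions in $\Omega_n=\Omega_{\e_n,h_n}$ for large $n$. With $\kappa_n,\lambda_n$ as above, we have $h_n\to\infty$ and $\liminf\lambda_n>A^2/M$. Set $t_n=\frac14\log(1/\kappa_n)$. Then (\ref{eq:gamma}) gives
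\begin{equation}\label{eq:tn}
t_n\to\infty,\qquad\kappa_n=o(\gamma(t_n)),\qquad h_n-t_n\to\infty .
\end{equation}

Let $\psi(x)=x_N\eta(x)$, where $\eta\in C_c^\infty(B_1)$ is radial, nonnegative and not identically zero. Then
$$
\int\psi z^2=0,\qquad b_0:=\int\psi\,z\,\partial_Nz<0 .
$$
Write $z_t=z(\cdot-te_N)$ and $\psi_t=\psi(\cdot-te_N)$. We make a Lyapunov--Schmidt reduction, as in \cite{FW}, \cite{AB}.

\begin{Lemma}\label{le:red}
For large $n$ and all $t\ge t_n$ there are $\alpha_{n,t}\in\R$ and a positive $u_{n,t}\in H^1_0(\Omega_n)$, both continuous in $t$, such that
\begin{equation}\label{eq:red}
-\Delta u_{n,t}+u_{n,t}=u_{n,t}^p+\alpha_{n,t}\psi_tu_{n,t}.
\end{equation}
Uniformly in $t$, we have $\|u_{n,t}-z_t\|+|\alpha_{n,t}|\to0$. For each $\sigma\in(0,1)$ and large $n$, we have $u_{n,t}\le Ce^{-\sigma|x-te_N|}$, with $C$ independent of $n$ and $t$.
\end{Lemma}

\begin{proof}
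Points have zero capacity and $t_n\to\infty$. Hence, for every $\phi\in H^1(\R^N)$,
\begin{equation}\label{eq:dense}
{\rm dist}\big(\phi(\cdot-te_N),H^1_0(\Omega_n)\big)\to0\quad\hbox{uniformly for }t\ge t_n .
\end{equation}
Let $E_n\subset H^1_0(\Omega_n)$ be the subspace of functions invariant under the orthogonal maps fixing $e_N$. The orthogonal projection $\zeta_t$ of $z_t$ onto $H_0^1(\Omega_n)$ lies in $E_n$, and $\|\zeta_t-z_t\|\to0$ uniformly. On $E_n\times\R$ consider
$$
f_t(u,\alpha)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}-\frac\alpha2\int\psi_tu^2 .
$$
We have $f_t'(\zeta_t,0)\to0$ uniformly in $t$. The Hessian $f_t''$ is uniformly continuous on bounded sets, with a modulus independent of $n$ and $t$. It is a compact perturbation of the identity.

We claim that $f_t''(\zeta_t,0)$ has a uniformly bounded inverse for large $n$. Otherwise there are $t=t(n)\ge t_n$ and unit vectors $(w_n,b_n)$ whose images tend to $0$. Along a subsequence, $b_n\to b$ and $w_n(\cdot+te_N)\rightharpoonup w$. By (\ref{eq:dense}),
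$$
-\Delta w+w-pz^{p-1}w=b\,\psi z\quad\hbox{in }\R^N,\qquad\int\psi zw=0 .
$$
Testing with $\partial_Nz$ gives $bb_0=0$, so $b=0$. By symmetry $w$ is then a multiple of $\partial_Nz$, and the second condition gives $w=0$. It follows that
$$\|w_n\|^2=p\int(\zeta_t)_+^{p-1}w_n^2+o(1)\to0,$$
a contradiction.

The contraction principle now gives a critical point $(u_{n,t},\alpha_{n,t})$ of $f_t$ at distance $o(1)$ from $(\zeta_t,0)$. It is unique in a ball of fixed radius, and so it is continuous in $t$. Testing with the negative part shows that $u_{n,t}\ge0$. Hence $u_{n,t}>0$ and (\ref{eq:red}) holds.

As $p$ is subcritical and the norms are bounded, Moser's iteration for subsolutions gives $u_{n,t}(x)\le C\|u_{n,t}\|_{L^2(B_1(x))}$. So there is $R>1$ such that $u_{n,t}^{p-1}\le1-\sigma^2$ outside $B_R(te_N)$ for large $n$. Comparison with $Ce^{-\sigma|x-te_N|}$ gives the last assertion.
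\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{th:2}]
By Lemma \ref{le:force},
$$
F_n(t):=\cW(u_{n,t})+e_N\cdot\cH(u_{n,t})=\alpha_{n,t}\,(b_0+o(1)).
$$
So a change of sign of $F_n$ gives a zero of $\alpha_{n,t}$, and hence a solution of (\ref{eq:main}).

Let $t=t(n)\in[t_n,h_n+1]$ and write $u=u_{n,t}$. Lemma \ref{le:hole} applies to $u(\cdot+h_ne_N)$ and gives $|\mu_u|+|\cH(u)|\le C\kappa_n$. We have
$$
\partial_Nu(\cdot,0)=\cP u^p+\alpha_{n,t}\cP(\psi_tu)-\cP\mu_u .
$$
By (\ref{eq:mink}), the last two terms have norm $o(\sqrt{\gamma(t)})$. Take $\sigma>1/p$ in Lemma \ref{le:red}. Then Lemma \ref{le:wall}(c) applies to $u^p$, and
$$
\cW(u_{n,t})=(A^2+o(1))\,\gamma(t).
$$
By (\ref{eq:tn}) we conclude that $F_n(t_n)>0$ for large $n$.

For $t=h_n+1$, the limit in Lemma \ref{le:hole} is $z(\cdot-e_N)$. So
$$e_N\cdot\cH(u)=\kappa_n\big(z(1)|z'(1)|+o(1)\big),$$
and $F_n(h_n+1)>0$.

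For $t=h_n-s$ with $s>0$ fixed, the limit is $z(\cdot+se_N)$, and
$$
\frac{F_n(h_n-s)}{\kappa_n}=\frac{A^2e^{2s}}{\lambda_n}-z(s)|z'(s)|+o(1).
$$
Since $\liminf\lambda_n>A^2/M$, we can fix $s_1<s_2$, near a point where $M$ is attained, for which this expression is negative for large $n$.

Thus $\alpha_{n,t}$ vanishes at some $t'\in(t_n,h_n-s_2)$ and at some $t''\in(h_n-s_1,h_n+1)$. As $t''-t'\ge s_2-s_1$, we have $\|z_{t'}-z_{t''}\|\ge c$. So the two solutions are distinct for large $n$.
\end{proof}

\section{Cylinders with a hole}

The hole in Theorem \ref{th:3} will be a thin funnel which almost closes the cylinder. The mechanism resembles that of the equation on the line with a strong repulsive Dirac potential, which has no standing waves of low frequency (see \cite{FJ}). The main point is to exclude solutions concentrating in the gap between the funnel and the wall.

Since $p<\frac{N+1}{N-1}$, we can fix $\beta\in(\pi/2,\pi)$ with
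$$(p-1)(N-2+\pi/\beta)<2.$$
Let $d(x')={\rm dist}(x',\partial\omega)$, and choose $\varphi\in C^\infty(\overline\omega)$ equal to $d\cot\beta$ near $\partial\omega$. The graph $\Sigma$ of $\varphi$ divides $T$ into
$$T^\pm=\{x\in T:\pm(x_N-\varphi(x'))>0\}.$$
Along the rim $\partial\omega\times\{0\}$, the opening of $T^+$ is $\beta$ and that of $T^-$ is $\pi-\beta$. Define
$$
\Sigma_\delta=\{x\in\Sigma:d(x')\ge2\delta\},\qquad D_\delta=\{x:{\rm dist}(x,\Sigma_\delta)\le\delta\}.
$$
For small $\delta$, the set $D_\delta$ is a compact subset of $T$ with $C^{1,1}$ boundary. It is homeomorphic to $\overline\omega\times[0,1]$, and $T\setminus D_\delta$ is connected. We show that $D=D_\delta$ has the required property for all small $\delta$. Suppose, on the contrary, that $u_n$ solves (\ref{eq:main}) in $T\setminus D_{\delta_n}$, with $\delta_n\to0$.

\begin{Lemma}\label{le:cyl}
The sequence $u_n$ is bounded in $L^\infty$.
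\end{Lemma}

\begin{proof}
Each $u_n$ tends to $0$ at infinity, so it has a maximum point $x_n$. Suppose that $u_n(x_n)\to\infty$, and define $\ell_n$ and $w_n\le1$ as in Lemma \ref{le:bound}. Along a subsequence, $w_n$ converges to a solution $v\ge0$ of $-\Delta v=v^p$ in the limit of the rescaled domains. By (\ref{eq:mean}), $v$ is positive in some component $O$ of this limit. Let $r_n$ be the distance from $x_n$ to the rim. After passing to a further subsequence, there are three possibilities.

\medskip
{\bf First case:} $\delta_n/\ell_n\to\infty$ or $r_n/\ell_n\to\infty$. Then $O$ is $\R^N$ or a half-space, and $v=0$ on $\partial O$ by boundary estimates. This contradicts Lemma \ref{le:liou}(i) or (ii).

\medskip
{\bf Second case:} $r_n/\ell_n$ is bounded and $\delta_n/\ell_n\to0$. Then $O$ is a wedge of opening $\beta$ or $\pi-\beta$, and $v$ vanishes on its open faces. The extension by zero of $w_n$ satisfies $\Delta w_n\ge-1$ in the whole rescaled cylinder. A barrier at the wall therefore bounds $w_n$ by a fixed multiple of the distance to the wall. So $v$ also vanishes continuously on the edge. This contradicts Lemma \ref{le:liou}(ii).

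\medskip
{\bf Third case:} $r_n/\ell_n$ is bounded and $\delta_n/\ell_n\to\varrho\in(0,\infty)$. In suitable coordinates,
$$
O=\{y_1>0,\ {\rm dist}(y,\Pi)>\varrho\},\qquad\Pi=\{y_N=y_1\cot\beta,\ y_1\ge2\varrho\}.
$$
This set is connected and contains a closed wedge of opening $\beta$, and $v=0$ on its boundary. This contradicts Lemma \ref{le:liou}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $a=\max|\varphi|+2$ and set
$$m_n=\sup_{|x_N|\le a}u_n,\qquad v_n=u_n/m_n.$$
By Lemma \ref{le:cyl} we may assume that $m_n\to m\ge0$, and we have $|\Delta v_n|\le Cv_n$ in $T\setminus D_{\delta_n}$.

We use the Harnack inequality up to the boundary, see \cite{BCN}. For a positive solution of a linear equation with bounded coefficients, vanishing on a smooth portion of the boundary, it bounds the solution near compact subsets of that portion by a constant times its value at a fixed interior point. We apply it in $\omega\times(a-1,a+2)$ and in $\omega\times(-a-2,-a+1)$, which do not meet the hole. This gives $v_n\le C$ for $|x_N|\le a+1$. As in (\ref{eq:mean}), the integral of $v_n$ over this region is at least $c$.

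A subsequence of $v_n$ therefore converges to a solution $V\ge0$ of
$$
-\Delta V+V=m^{p-1}V^p\quad\hbox{in }(T^+\cup T^-)\cap\{|x_N|<a+1\},
$$
which vanishes on $\Sigma$ and on $\partial T$ and is not identically zero. The convergence is $C^1$ on the closed sections $\{x_N=\pm a\}$. Assume that $V>0$ in the upper part; the other case is treated in the same way. The barrier at the wall gives $V\le Cd$ for $|x_N|\le a$. In particular, $V$ is at most a multiple of the distance to the rim. Scaled interior and boundary gradient estimates then show that $\nabla V$ is bounded near the rim.

For $x_N\ge a$, the integral $\int_\omega S[u_n]e_N\cdot e_N\,dx'$ does not depend on $x_N$, because $S[u_n]e_N$ is divergence free and tangent to $\partial T$. Since $S[u_n]\in L^1$, this integral is zero. Divide by $m_n^2$ and pass to the limit. The divergence free field
$$
\partial_NV\,\nabla V-\Big(\frac{|\nabla V|^2+V^2}2-\frac{m^{p-1}V^{p+1}}{p+1}\Big)e_N
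$$
then has zero flux through $\omega\times\{a\}$. It is bounded and tangent to $\partial T$. The divergence theorem in $T^+\cap\{x_N<a\}$ gives
$$
\int_\Sigma|\nabla V|^2\,\nu_N\,dS=0 .
$$
But $\nu_N<0$ on $\Sigma$, since $\Sigma$ is a graph, and $\nabla V\ne0$ there by Hopf's lemma. This contradiction completes the proof.
\end{proof}

\end{document}
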